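\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thmJ}{Theorem J}
\newtheorem*{thmP}{Theorem P}
\newtheorem*{thmS}{Theorem S}

\title[Envelopes of holomorphy and embedded discs]{Envelopes of holomorphy and embedded holomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32D10; 32D15; 32E20; 32H02}
\keywords{envelopes of holomorphy, embedded holomorphic discs, double points, Hartogs figures, polynomial convexity}

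\begin{document}

\begin{abstract}
J\"oricke described the envelope of holomorphy of a domain $G$ in a Stein surface $X$ by equivalence classes of immersed analytic discs with boundary in $G$. We show that each class contains a disc that is embedded in $X$. Moreover, any finitely many points of the envelope lie on a single disc embedded in the envelope with boundary in $G$. In particular, the minimal genus that J\"oricke asked about is always zero. The removal of double points works in every complex surface, Stein or not, and is achieved by a homotopy that keeps the center fixed and the boundary in $G$. An example shows that an embedded disc which can be contracted through immersed discs with boundary in $G$ need not be contractible through embedded ones.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The envelope of holomorphy $\tilde G$ of a domain $G$ in a Stein manifold $X$ is defined through functions, and one would like to see it through complex curves with boundary in $G$. J\"oricke \cite{J} achieved this with immersed discs. She identified the points of $\tilde G$ with equivalence classes of those immersed discs that can be deformed into $G$ while their boundaries stay in $G$. The spaces of such discs were studied further by L\'arusson and Poletsky \cite{LP} and by Dharmasena and Poletsky \cite{DP}.

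In dimension at least three a generic disc is embedded. In a surface, however, a transverse double point survives every small perturbation. The Riemann--Hilbert method, used to move boundaries of discs in \cite{FG} and in \cite{J}, gives no control of double points. J\"oricke smoothed them, at the price of a handle for each, and obtained through every point of $\tilde G$ an embedded Riemann surface with boundary in $G$. She asked for the least possible genus \cite[Question 1]{J}. We are not aware of any earlier bound for it.

We prove that the double points can be removed without changing the topology of the disc, its center or its equivalence class. The resulting disc is embedded in $X$ itself, however many sheets the envelope has. So the envelope is described by embedded discs, and the answer to the question is zero for every domain and every point.

Embedded discs in $\C^2$ and in its pseudoconvex Runge domains are usually constructed with automorphisms of $\C^2$, see \cite{FGS}, \cite{W} and, for discs that avoid a given curve, \cite{BKW}. From this work we borrow the ideas of moving a boundary by an injective map of the ambient space and of using Stolzenberg's theorem on hulls of curves. Global automorphisms are not available in our setting. We use shears defined on small caps, in the spirit of Grauert's bump method, and choose the caps so that they miss the other sheets of the disc.

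\section{Statement of results}

\noindent Let $X$ be a complex surface, that is, a two-dimensional complex manifold, and let $G\subset X$ be a domain. The unit disc is denoted by $\D$. The following notions are those of \cite{J}, except for center-homotopy, which is adapted from \cite{LP}.

\begin{definition}
A \emph{disc} is a map $d:\overline\D\to X$ that extends to a holomorphic immersion of a neighbourhood of $\overline\D$. Its \emph{center} is $d(0)$. It is \emph{embedded} if it is injective on $\overline\D$, and it is a \emph{$G$-disc} if $d(\bd\D)\subset G$.
\end{definition}

\begin{definition}
A \emph{homotopy} is a family of $G$-discs $d_t$, $t\in[0,1]$, that is jointly continuous on the product of $[0,1]$ and a neighbourhood of $\overline\D$. It is a \emph{center-homotopy} if $d_t(0)$ is constant. A \emph{$G_0$-disc} is a $G$-disc homotopic to a disc with image in $G$.
\end{definition}

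Since $G$ is connected, any two $G_0$-discs are homotopic. We also allow discs parametrized by the closure of a Jordan domain $D\subset\C$. Jordan domains always have real analytic boundary. To \emph{center} such a disc at $a\in D$ means to precompose it with a conformal map $\D\to D$ that sends $0$ to $a$.

\begin{definition}
\emph{Equivalence} is the smallest equivalence relation on $G_0$-discs with the following two properties. Discs with image in $G$ and the same center are equivalent. If $d_t$ and $d'_t$ are homotopies with $d_t(0)=d'_t(0)$ for all $t$, and $d_0$ is equivalent to $d'_0$, then $d_1$ is equivalent to $d'_1$.
\end{definition}

Taking one of the two homotopies constant, we see that center-homotopic $G_0$-discs are equivalent.

If $X$ is Stein, we write $\mathcal P:\tilde G\to X$ for the envelope of holomorphy, which is again a Stein surface, and $i:G\to\tilde G$ for the canonical inclusion. J\"oricke's result \cite[Lemmas 1, 2 and Theorem 1]{J} reads as follows.

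\begin{thmJ}
Let $X$ be a Stein surface. Each $G_0$-disc $d$ has a unique lift $\tilde d$ to $\tilde G$ with boundary in $i(G)$. The map $d\mapsto\tilde d(0)$ induces a bijection from the set of equivalence classes of $G_0$-discs onto $\tilde G$.
\end{thmJ}

Here is our main result.

\begin{theorem}\label{main}
Let $G$ be a domain in an arbitrary complex surface $X$. Every $G_0$-disc is center-homotopic to a disc embedded in $X$.

If $X$ is Stein, the map $d\mapsto\tilde d(0)$ identifies the set of equivalence classes of embedded $G_0$-discs with the envelope of holomorphy $\tilde G$. In particular, the sheets of $\tilde G$ over a point $x\in X$ correspond bijectively to the classes of embedded $G_0$-discs with center $x$.
\end{theorem}

The embedded disc can retain an embedded part of the given one, and it can represent several classes at once.

\begin{theorem}\label{refined}
Let $G$ be a domain in an arbitrary complex surface $X$.
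\begin{itemize}
\item[(a)] Let $d$ be a $G_0$-disc and let $E\subset\D$ be a continuum with connected complement such that $0\in E$ and $d|E$ is injective. Then there is an embedded $G$-disc $e:\overline D\to X$ with $E\subset D$ which is as close to $d$ on $E$ as we wish and which, centered at $0$, is center-homotopic to $d$.
\item[(b)] Let $d_1,\dots,d_k$ be $G_0$-discs with distinct centers. Then there are an embedded $G$-disc $e:\overline D\to X$ and points $t_1,\dots,t_k\in D$ such that $e$, centered at $t_j$, is center-homotopic to $d_j$ for each $j$.
\end{itemize}
\end{theorem}

The first corollary answers Question 1 of \cite{J}.

\begin{corollary}\label{genus}
Let $G$ be a domain in a Stein surface $X$. Every finite subset of $\tilde G$ lies on a disc embedded in $\tilde G$ with boundary in $i(G)$. If $\mathcal P$ is injective on the finite set, the disc can be chosen so that $\mathcal P$ is injective on it.
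\end{corollary}

Continuation along an immersed disc may be multi-valued near the double points. The second corollary says that every branch can be obtained without this happening.

\begin{corollary}\label{branch}
Let $G$ be a domain in a Stein surface $X$ and let $p\in\tilde G$. There are an embedded $G_0$-disc $e$ with center $\mathcal P(p)$ and a neighbourhood $W\subset X$ of its image with the following property. For each $u\in\mathcal O(G)$ there is a function in $\mathcal O(W)$ which equals $u$ near $e(\bd\D)$ and whose germ at $e(0)$ is the branch of $u$ determined by $p$.
\end{corollary}

The homotopies in these statements run through immersed discs. One might hope that an embedded $G_0$-disc can always be contracted through embedded discs. This is false.

\begin{theorem}\label{example}
There are a contractible domain $G\subset\C^2$ and an embedded $G_0$-disc that cannot be joined to a disc with image in $G$ by a homotopy of embedded $G$-discs.
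\end{theorem}

We have not been able to decide the following weaker assertion.

\begin{question}
Does every equivalence class contain at least one disc that can be deformed into $G$ through embedded $G$-discs?
\end{question}

\section{Plan of proof of Theorems \ref{main} and \ref{refined}}

We use three propositions. The first transfers the problem to a standard Hartogs figure in $\C^2$, with coordinates $(z,w)$. Put
\[
\mathfrak C=[0,1]\times\overline\D,\qquad
\mathfrak c=(\{0\}\times\overline\D)\cup([0,1]\times\bd\D).
\]
For $0<\eta<1$ let $S$ be the rectangle $\{-\eta<\re z<1+\eta,\ |\im z|<\eta\}$, and put
\[
P=S\times(1+\eta)\D,\qquad
H=\{(z,w)\in P:\ \re z<\eta\ \text{ or }\ |w|>1-\eta\}.
\]
As $\eta\to0$, these sets shrink to $\mathfrak C$ and $\mathfrak c$, respectively.

\begin{proposition}\label{figure}
Let $d_1,\dots,d_k$ be $G_0$-discs and let $t_j=j/k$. For some $\eta$ there is a locally biholomorphic map $\Phi:P\to X$ with $\Phi(H)\subset G$ and $\Phi(t_j,\cdot)=d_j$ for all $j$.
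\end{proposition}

The second proposition shows that inside the figure we need not keep track of homotopy classes.

\begin{proposition}\label{unique}
Let $t\in[0,1]$. Every $H$-disc in $P$ with center $(t,0)$ is center-homotopic, through $H$-discs in $P$, to the disc $\zeta\mapsto(t,\zeta)$.
\end{proposition}

The third one contains the main work. Given an open set $U\subset\C^2$ and a locally biholomorphic map $\pi:U\to X$, call a disc $f$ in $U$ \emph{simple} if $\pi\circ f$ is embedded.

\begin{proposition}\label{push}
Let $K\subset L$ be polynomially convex compact sets in $\C^2$, let $U$ be an open set containing $L\setminus K$, and let $\pi:U\to X$ be locally biholomorphic. Let $f:\overline D\to U$ be a simple disc with $f(\bd D)\cap K=\emptyset$. Let $E\subset D$ be a continuum with $f(E)\subset\Int K$, let $A\subset E$ be finite, and let $\eps>0$. Then there is a simple disc $g:\overline{D'}\to U$ with $E\subset D'$ such that
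\[
g(\bd D')\cap L=\emptyset,\qquad |g-f|<\eps\ \text{ on }E,\qquad g=f\ \text{ on }A.
\]
\end{proposition}

\begin{proof}[The propositions imply Theorem \ref{refined}]
Take $\Phi$ from Proposition \ref{figure}, with $k=1$ and $d_1=d$ in case (a). We shall apply Proposition \ref{push} to $U=P$, $\pi=\Phi$ and
\[
L=(\overline S\cap\{\re z\ge0\})\times\overline\D,\qquad
K=(J\times\overline\D)\cup K_1,\qquad J=\bd S\cap\{\re z\ge0\}.
\]
Here $K_1\subset\Int L$ will be a polynomially convex compact set whose projection $Y$ to the $z$-plane is convex. The arc $J$ is disjoint from $Y$, and $J\cup Y$ has connected complement. By Runge's theorem the function equal to $0$ on $J$ and to $1$ on $Y$ is a uniform limit of polynomials in $z$. Hence $K$ is polynomially convex. Note that $L\setminus K\subset P$ and $P\setminus L\subset H$.

In case (a) choose Jordan domains $E\subset D_0\Subset D\Subset\D$ such that $d$ is injective on $\overline D$. Put $f(\zeta)=(1,\zeta)$, $A=\{0\}$ and $K_1=\{|z-1|\le\eta/2\}\times\overline{D_0}$.

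In case (b) put $E=[t_1,1]$, $A=\{t_1,\dots,t_k\}$ and
\[
f(\zeta)=(\zeta,\varphi(\zeta)),\qquad \varphi(\zeta)=(a+b\zeta)\prod_j(\zeta-t_j).
\]
For almost all small $(a,b)\in\C^2$ the map $\Phi\circ f$ is injective on $E$. Indeed, suppose that it takes the same value at $s\ne s'$. These points are not both in $A$, since the centers are distinct. If $s'\in A$, then $f(s)$ lies in a fixed countable set, which confines $(a,b)$ to countably many complex lines. If $s,s'\notin A$, then $(a,b)$ is a smooth function of the pair $(f(s),f(s'))$. Here $f(s)$ lies in the real three-dimensional set $\mathfrak C$, and $f(s')$ is its image under one of countably many local branches of $\Phi^{-1}\circ\Phi$. So the exceptional parameters form a null set. Fix small $(a,b)$ outside it. Then $f$ is simple on the closure of a thin Jordan domain $D\supset E$. Put $K_1=\{z\in Y,\ |w-\varphi(z)|\le1/2\}$, where $Y\subset D$ is a small compact convex neighbourhood of $E$.

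In both cases Proposition \ref{push} gives a simple disc $g$ in $P$ with boundary in $P\setminus L\subset H$. So $e=\Phi\circ g$ is an embedded $G$-disc, close to $\Phi\circ f$ on $E$. Center $g$ at a point of $A$, apply Proposition \ref{unique}, and compose the resulting homotopy with $\Phi$. This gives the required center-homotopies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Theorem \ref{refined}(a) for $E=\{0\}$. It shows that each equivalence class contains an embedded disc. The rest follows from Theorem J.
\end{proof}

\section{Immersed Hartogs figures}

Lemma 10 of \cite{J} approximates a homotopy by a holomorphic map that is locally biholomorphic near the last disc. We need this property near all the discs, and we obtain it by adding a small fast spiral, as in convex integration \cite{Gr}. To include non-Stein surfaces we use a result of Poletsky \cite[Theorem 3.1]{P}.

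\begin{thmP}
Let $Y$ be a compact set with a basis of Stein neighbourhoods in a complex manifold $Z$, and let $F:Y\to X$ be continuous. Suppose that each point of $Y$ has a neighbourhood $V$ such that $F$ is a uniform limit on $Y\cap\overline V$ of maps holomorphic near $Y\cap\overline V$. Then the graph of $F$ has a basis of Stein neighbourhoods in $Z\times X$.
\end{thmP}

\begin{proof}[Proof of Proposition \ref{figure}]
Choose a homotopy $F(t,\cdot)$ that starts with a disc in $G$ and satisfies $F(t_j,\cdot)=d_j$. For $r>1$ close to $1$, Theorem P applies to $F$ on the convex set $Y=[0,1]\times r\overline\D$: in local charts of $X$ one approximates by Bernstein polynomials in $t$. Embed a Stein neighbourhood of the graph into some $\C^m$, and compose a holomorphic retraction onto it \cite{DG} with the projection to $X$. We obtain an open set $O\subset\C^m$, a holomorphic submersion $\rho:O\to X$, and a continuous map $\hat F:Y\to O$, holomorphic in $w$, with $\rho\circ\hat F=F$.

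Replace $\hat F$ by a Bernstein polynomial in $t$ of high degree, corrected by Lagrange interpolation at the points $t_j$. The new map $F=\rho\circ\hat F$ is holomorphic near $\mathfrak C$. It still satisfies $F(\mathfrak c)\subset G$, $F(t_j,\cdot)=d_j$, and $\bd_wF\ne0$ on $\mathfrak C$.

On a small convex neighbourhood of $\mathfrak C$ the line bundle $F^*\Lambda^2TX$ is trivial. Its sections $d\rho_{\hat F}(e_l)\wedge\bd_wF$, where $e_1,\dots,e_m$ is the standard basis of $\C^m$, have no common zero. By Cartan's Theorem B there is a holomorphic map $\nu$ from this neighbourhood to $\C^m$ such that $d\rho_{\hat F}(\nu)\wedge\bd_wF$ vanishes nowhere. For large $\omega\in2\pi k\mathbb N$ define, near $\mathfrak C$,
\[
\Phi=\rho\circ\bigl(\hat F+\omega^{-1/2}(e^{i\omega z}-1)\,\nu\bigr).
\]
Then $\Phi(t_j,\cdot)=d_j$. Since $z$ is real on $\mathfrak C$, we have, uniformly on $\mathfrak C$ as $\omega\to\infty$,
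\[
\Phi\to F,\qquad \bd_w\Phi\to\bd_wF,\qquad
(i\omega^{1/2}e^{i\omega z})^{-1}\bd_z\Phi\to d\rho_{\hat F}(\nu).
\]
So for large $\omega$ the map $\Phi$ is locally biholomorphic near $\mathfrak C$ and sends $\mathfrak c$ into $G$. Fix such an $\omega$ and take $\eta$ small.
\end{proof}

The next proof starts with a factorization that was used for Hartogs domains in \cite[Section 4]{LP}.

\begin{proof}[Proof of Proposition \ref{unique}]
Let $(\alpha,\beta)$ be the disc. We first deform it through holomorphic maps into $P$ with center $(t,0)$ and boundary in $H$, without asking that they be immersions.

After adding a small multiple of $\zeta$ to $\beta$, we may assume that $\beta$ has no zero on $\bd\D$. Write $\beta=be^\psi$, where $b$ is a finite Blaschke product, $b(0)=0$, and $\psi$ is holomorphic near $\overline\D$. On $\bd\D$ the modulus of $be^{s\psi}$, $0\le s\le1$, lies between $|\beta|$ and $1$. So we can deform the disc to $(\alpha,b)$.

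While the second component is a Blaschke product, the boundary lies in $H$ for any first component with values in $S$. Since $S$ is convex, we can therefore move $\alpha$ linearly to a map $\alpha_1:\overline\D\to S$ with $\alpha_1(0)=t$ and $\re\alpha_1<\eta$ on an open arc $I\subset\bd\D$ containing $1$. A conformal map onto $S$, precomposed with a suitable map $\zeta\mapsto c\zeta$, $|c|<1$, will do. Next write
\[
b(\zeta)=e^{i\theta}\zeta\prod_l\frac{a_l-\zeta}{1-\overline{a_l}\zeta},
\]
and move $\theta$ to $0$ and all $a_l$ to a real point close to $1$. Then $|b(\zeta)-\zeta|<\eta$ on $\bd\D\setminus I$, so the linear deformation from $b$ to $\zeta$ keeps the boundary in $H$. Finally move $\alpha_1$ linearly to the constant $t$.

We have obtained a piecewise smooth path $g_s$, $s\in[0,1]$, whose ends are immersions. Replace it by $g_s(\zeta)+s(1-s)\zeta a$ with a small $a\in\C^2$. These maps are all immersions unless $a=-g_s'(\zeta)/(s(1-s))$ for some $(s,\zeta)\in(0,1)\times\overline\D$. Such $a$ form a null set.
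\end{proof}

\section{Caps}

We turn to Proposition \ref{push}. The passage from $K$ to $L$ will be divided into steps of the following kind.

\begin{definition}
A \emph{box} is an open set $B\subset\C^2$ together with polynomials $h,v$ such that $(h,v)$ maps $B$ biholomorphically onto the bidisc $8\D\times8\D$. We write $B(r)=\{x\in B:|h(x)|<r,\ |v(x)|<r\}$. If a compact set $L$ satisfies
\begin{equation}\label{cap}
L\cap\{\re h\ge0\}\subset B(1),
\end{equation}
we say that $L\cap\{\re h\le0\}$ is obtained from $L$ by \emph{cutting off a cap} in the box $B$.
\end{definition}

Cutting off a cap preserves polynomial convexity. The next lemma needs no regularity of the sets, which matters because we shall apply it to polynomial hulls.

\begin{lemma}\label{chain}
Let $K\subset L$ be non-empty polynomially convex compact sets in $\C^2$, let $O$ be a neighbourhood of $K$, and let $\mathcal U$ be a family of open sets covering $L\setminus K$. Then there are compact sets
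\[
L=L_0\supset L_1\supset\dots\supset L_m,\qquad K\subset L_m\subset O,
\]
such that each $L_{j+1}$ is obtained from $L_j$ by cutting off a cap in a box contained in a member of $\mathcal U$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of all sets that contain $K$ and are obtained from $L$ by finitely many such cuts. Condition \eqref{cap} passes to subsets of $L$. Hence the cuts that produce one member of $\mathcal F$ can be applied to any other member, and $\mathcal F$ is closed under finite intersections. By compactness, every neighbourhood of $M=\bigcap\mathcal F$ contains a member of $\mathcal F$. It remains to show that $M=K$.

Suppose not. There is a polynomial $p$ with $\max_M\re p>\max_K\re p$. The same holds for $p_a(x)=p(x)-a_1x_1-a_2x_2$ if $a\in\C^2$ is small. Consider the map $\nabla p=(\bd p/\bd x_1,\bd p/\bd x_2)$. The compact set $\nabla p(\bd M)$ is the union of a compact set of critical values of $\nabla p$ and countably many biholomorphic images of nowhere dense compact sets. By the theorems of Sard and Baire it is nowhere dense. The convex function $a\mapsto\max_M\re p_a$ is differentiable almost everywhere. So it is differentiable at some small $a\notin\nabla p(\bd M)$.

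For this $a$ the maximum is attained at a single point $q$, because distinct maximum points give distinct subgradients. We have $q\notin K$, and $q\in\bd M$ because $p_a$ is an open map. Hence $dp_a(q)\ne0$. Choose an affine function $\ell$ with $\ell(q)=0$ and $dp_a\wedge d\ell\ne0$ at $q$, and put
\[
h=(p_a-p_a(q)+\delta)/r,\qquad v=\ell/r.
\]
For small $r>0$ and $0<\delta<r$ these polynomials define a box $B\ni q$ in a member of $\mathcal U$. As $\delta\to0$ with $r$ fixed, the set $M\cap\{\re h\ge0\}$ shrinks to $q$. So for small $\delta$ it lies in $B(1)$ and misses $K$. The closed set $\{\re h\ge0\}\setminus B(1)$ misses $M$, and therefore it misses some $M'\in\mathcal F$. Then $M'\cap\{\re h\le0\}$ belongs to $\mathcal F$ and does not contain $q$. This contradicts $q\in M$.
\end{proof}

\section{Shearing a disc across a cap}

Call a box $B\subset U$ \emph{free} if $\pi(x)\ne\pi(x')$ whenever $x\in B$, $x'\in U$ and $x\ne x'$.

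\begin{lemma}\label{shear}
Proposition \ref{push} holds if $K$ is obtained from $L$ by cutting off a cap in a free box $B$.
\end{lemma}

We shall apply the shear $(h,v)\mapsto(h,v+e^{Nh})$ to all parts of the disc near the cap at once. Gluing it to the identity causes an error that is exponentially small in $N$, whereas the relevant derivatives of the shear grow polynomially. For this reason no double points appear.

\begin{proof}
Put $\xi=h\circ f$. Points of $B$ are written in the coordinates $(h,v)$; sums and norms of maps refer to the standard coordinates of $\C^2$. Constants do not depend on the large parameter $N$.

\smallskip
\noindent\emph{Step 1. Trimming the disc.}
The set $f^{-1}(K)$ is compact in $D$, and its complement in $\C$ is connected by the maximum principle. So it has a basis of neighbourhoods that are finite disjoint unions of closed Jordan domains. By \eqref{cap} it lies in the open set $\{\re\xi<0\}\cup f^{-1}(B(1))$. Replace $D$ by the component containing $E$ of such a neighbourhood, and choose a slightly larger Jordan domain $D_1\Supset D$. We still have $f(\bd D)\cap K=\emptyset$, and $f$ is simple on $\overline{D_1}$. Since $\re h<0$ on $\Int K$, there is $c>0$ with
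\begin{equation}\label{neg}
\re\xi\le-c\quad\text{on}\quad E\cup\bigl(\overline{D_1}\setminus f^{-1}(B(1))\bigr).
\end{equation}
We may assume that $\xi$ is either constant or has no critical point on $\bd D$. The set
\[
\Sigma=\{s\in\bd D:\re\xi(s)=0\}
\]
is finite. Otherwise the harmonic function $\re\xi$ would vanish on the analytic curve $\bd D$, and hence on $E$.

\smallskip
\noindent\emph{Step 2. A smooth extension of the shear.}
Choose smooth functions $\kappa,\theta:\C\to[0,1]$ such that $\kappa=1$ on $6\overline\D$, $\kappa=0$ outside $7\D$, $\theta=1$ on $3\overline\D$, and $\theta=0$ outside $4\D$. For $|\lambda|\le4$ let $T_\lambda$ be the time-one map of the equation $\dot v=\kappa(v)\lambda$. Define a diffeomorphism $\Psi_N$ of $\C^2$ as the identity outside $B$, and in $B$ by
\[
\Psi_N(h,v)=\bigl(h,T_{\lambda_N(h)}(v)\bigr),\qquad
\lambda_N(h)=\kappa(h)\,\theta(e^{Nh})\,e^{Nh}.
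\]
It is supported in $\overline{B(7)}$, and its inverse is obtained by changing the sign of $\lambda_N$. We have
\begin{equation}\label{hol}
\Psi_N(h,v)=(h,v+e^{Nh})\quad\text{on}\quad B(2)\cap\{|e^{Nh}|\le3\}.
\end{equation}
Since $T_\lambda$ depends smoothly on $\lambda$ and $T_0$ is the identity, the derivatives of order $j$ satisfy
\begin{equation}\label{est}
|\nabla^j(\Psi_N^{\pm1}-\mathrm{id})|\le CN^j\min(1,|e^{Nh}|),\qquad j=0,1,2.
\end{equation}

\smallskip
\noindent\emph{Step 3. Holomorphic correction.}
Define $\alpha_N$ on $\overline{D_1}$ as $0$ on $f^{-1}(B(1))$ and as $\bd(\Psi_N\circ f)/\bd\bar\zeta$ elsewhere. By \eqref{neg} and \eqref{hol}, the map $\Psi_N\circ f$ is holomorphic near $f^{-1}(\bd B(1))$, so $\alpha_N$ is smooth. By \eqref{neg} and \eqref{est}, both $\|\alpha_N\|_{C^1}$ and $\max_E|\Psi_N\circ f-f|$ are $O(N^2e^{-cN})$. Take the Cauchy transform of $\alpha_N$ and add a Lagrange polynomial. This gives $u_N:\overline{D_1}\to\C^2$ with
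\[
\bd u_N/\bd\bar\zeta=\alpha_N,\qquad u_N=\Psi_N\circ f-f\ \text{ on }A,\qquad
\|u_N\|_{C^1(\overline{D_1})}=O(N^2e^{-cN}).
\]
Put $g=\Psi_N\circ f-u_N$. By \eqref{hol} this map is holomorphic on
\[
\Omega_N=\{\zeta\in D_1:|e^{N\xi(\zeta)}|<3\}.
\]
It equals $f$ on $A$ and tends to $f$ on $E$. The maps $\Psi_N\circ f$ take values in the fixed compact subset $f(\overline{D_1})\cup\overline{B(7)}$ of $U$. Hence $g(\overline{D_1})\subset U$ for large $N$.

\smallskip
\noindent\emph{Step 4. Absence of double points.}
Let $\phi=\Psi_N^{-1}\circ g$. The chain rule and \eqref{est} give
\[
\|\phi-f\|_{C^1(\overline{D_1})}\le CN^4\|u_N\|_{C^1(\overline{D_1})}\to0.
\]
So for large $N$ the map $\pi\circ\phi$ is a $C^1$ embedding of $\overline{D_1}$. In particular $g=\Psi_N\circ\phi$ is an immersion. Suppose that $\pi(g(\zeta))=\pi(g(\zeta'))$. If one of the points $g(\zeta),g(\zeta')$ lies in $B$, they coincide because $B$ is free, and so $\phi(\zeta)=\phi(\zeta')$. If neither does, then $\phi=g$ at $\zeta$ and at $\zeta'$. In both cases $\pi(\phi(\zeta))=\pi(\phi(\zeta'))$, whence $\zeta=\zeta'$.

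\smallskip
\noindent\emph{Step 5. The new boundary.}
Consider the compact set
\[
Z=\{\zeta\in\overline{D_1}:\ |e^{N\xi(\zeta)}|\le3,\ g(\zeta)\in L\}.
\]
It contains $E$ for large $N$. Let $Q$ be its component containing $E$. We claim that $Q\subset\Omega_N$. Since $u_N\to0$, a point is outside $Z$ for large $N$ as soon as $\Psi_N\circ f$ sends it close to a fixed compact set disjoint from $L$. We use this three times.

(i) \emph{$Z$ misses $\{|e^{N\xi}|\ge3\}$.} If $|e^{N\xi(\zeta)}|=3$, then $f(\zeta)\in B(1)$ by \eqref{neg}. So $\Psi_N(f(\zeta))$ lies in the subset $\{|h|\le1,\ \re h\ge0,\ 2\le|v|\le4\}$ of $B$, which misses $L$ by \eqref{cap}.

(ii) The map $f$ sends $\bd D\cap\{\re\xi\le0\}$ outside $K$, and hence outside $L$. Let $Y\subset D_1$ be a compact neighbourhood of this set with $f(Y)\cap L=\emptyset$. By \eqref{est} with $j=0$ there is $\delta\in(0,1)$ such that \emph{$Z$ misses $Y\cap\{|e^{N\xi}|\le\delta\}$.}

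(iii) Let $s\in\Sigma$. Then $f(s)=(h_s,v_s)\in B(1)\setminus L$, and $h_s$ is purely imaginary. Choose a neighbourhood $\Delta_s\subset Y$ of $s$ that $\xi$ maps conformally onto a round disc about $h_s$. For large $N$ the sets
\[
\Delta_s^-=\Delta_s\cap\{|e^{N\xi}|\le\delta\},\qquad
\Delta_s^+=\Delta_s\cap\{|e^{N\xi}|\ge3\}
\]
are non-empty and convex in the coordinate $\xi$, and they miss $Z$. We show that \emph{they are joined by a path in $\Delta_s\setminus Z$.} The slice $\{v:(h_s,v)\in L\}$ is a compact subset of $\D$, and its complement is connected because $L$ is polynomially convex. Join $v_s$ to infinity in this complement. A part of this path has the form $v_s+\gamma(t)$, $0\le t\le1$, where
\[
|\gamma(0)|=\delta,\qquad |\gamma(1)|=3,\qquad \delta\le|\gamma|\le3.
\]
Since $h_s$ is purely imaginary, there is a branch of $\log\gamma$, depending on $N$, with $N^{-1}\log\gamma=h_s+O(1/N)$. The equation $\xi(\zeta(t))=N^{-1}\log\gamma(t)$ defines a path in $\Delta_s$ from $\Delta_s^-$ to $\Delta_s^+$. By \eqref{hol},
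\[
\Psi_N(f(\zeta(t)))=(h_s,v_s+\gamma(t))+O(1/N).
\]
So the path misses $Z$ for large $N$.

Now fix pairwise disjoint short open arcs $I_s\Subset\bd D\cap\Delta_s$ around the points $s\in\Sigma$. On the rest of $\bd D$ the function $\re\xi$ is bounded away from $0$. For large $N$ this rest misses $Z$ by (i) and (ii), and the ends of $I_s$ lie in $\Delta_s^-\cup\Delta_s^+$. By (iii) we can replace each $I_s$ by a path in $\Delta_s\setminus Z$ with the same ends. The sets $\Delta_s$ are simply connected and miss $E$. So we obtain a closed curve in $D_1\setminus Z$ with winding number $1$ about $E$ and $0$ about the points of $\bd D_1$. Thus $Q$ misses $\bd D_1$. Together with (i) this proves the claim.

By Zoretti's theorem \cite[Chapter III]{Wh}, a component of a compact plane set is enclosed by a Jordan curve that misses the set and lies in a prescribed neighbourhood of the component. Hence there is a Jordan domain $D'\supset Q$ with $\bd D'\subset\Omega_N\setminus Z$. The maximum principle for $e^{N\xi}$ gives $\overline{D'}\subset\Omega_N$. So $g|\overline{D'}$ is a simple disc in $U$, and its boundary misses $L$ by the definition of $Z$.
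\end{proof}

\section{Avoiding the other sheets. Proof of Proposition \ref{push}}

In general no box is free, and distant parts of the disc may pass over the image of a cap under $\pi$. We add the traces of these parts to $K$ and divide what is left of the cap into smaller caps. The following result of Stolzenberg \cite{St} ensures that the boundary of the disc can avoid the enlarged set.

\begin{thmS}
Let $K\subset\C^n$ be a polynomially convex compact set, let $\Gamma$ be a finite union of compact $C^1$ curves, and let $M$ be the polynomial hull of $K\cup\Gamma$. Then $M\setminus(K\cup\Gamma)$ is empty or a one-dimensional analytic subset of $\C^n\setminus(K\cup\Gamma)$.
\end{thmS}

\begin{lemma}\label{sheets}
Proposition \ref{push} holds if $K$ is obtained from $L$ by cutting off a cap in a box $B\subset U$ on which $\pi$ is injective.
\end{lemma}

\begin{proof}
Let $C=L\cap\{\re h\ge0\}$ be the cap. Put
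\[
V=\{x\in B:\ \pi(x)\notin\pi(f(\overline D)\setminus B)\},\qquad \Pi=C\setminus V.
\]
The set $V$ is open and $\Pi$ is compact. Since $f$ is simple, $\Pi$ is disjoint from $f(\overline D)$. Let $K'$ be the polynomial hull of $K\cup\Pi$. Then $K\subset K'\subset L$ and $L\setminus K'\subset V$.

\smallskip
\noindent\emph{Step 1. Moving the boundary off $K'$.}
The harmonic function $\re h\circ f$ is negative on $E$, and hence at some point $\zeta_0\in\bd D$. Since $f(\zeta_0)\notin K$, it follows that $f(\zeta_0)\notin L$. Choose a polynomial $q$ with $|q|<1$ on $L$ and $|q(f(\zeta_0))|>1$.

The map $\sigma=(\pi|B)^{-1}\circ\pi\circ f$ is a holomorphic immersion near the compact set
\[
R=\{\zeta\in\overline D:\ f(\zeta)\notin B,\ \pi(f(\zeta))\in\pi(C)\},
\]
and $\sigma(R)=\Pi$. Cover $R$ by finitely many small closed discs that $\sigma$ embeds into the open set $\{|q|<1\}\setminus f(\overline D)$. Let $\Gamma$ be the union of the images of their boundary circles, and let $M$ be the polynomial hull of $K\cup\Gamma$. By the maximum principle $M$ contains $\Pi$, and hence $K'$. Since $|q|\le1$ on $M$, we have $f(\zeta_0)\notin M$.

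The map $f$ sends a thin open annulus around $\bd D$ into $\C^2\setminus(K\cup\Gamma)$. By Theorem S the preimage of $M$ is an analytic subset of this annulus. It does not contain $\zeta_0$, so it is discrete. After shrinking $D$ slightly, and keeping $V$ and $K'$ as they are, we have $f(\bd D)\cap K'=\emptyset$.

\smallskip
\noindent\emph{Step 2. Reduction to free boxes.}
Apply Lemma \ref{chain} to $K'\subset L$, to the neighbourhood $\C^2\setminus f(\bd D)$, and to the family of relatively compact open subsets of $V$. We get sets $L=L_0\supset\dots\supset L_m\supset K'$ with $f(\bd D)\cap L_m=\emptyset$. The boxes that occur lie in a compact set $W\subset V$. Put
\[
U'=B\cup\bigl(U\setminus\pi^{-1}(\pi(W))\bigr).
\]
This open subset of $U$ contains $f(\overline D)$ by the definition of $V$. If $x\in W$, $x'\in U'$ and $\pi(x)=\pi(x')$, then $x'\in B$, and so $x'=x$. Thus all the boxes are free with respect to $U'$.

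Apply Lemma \ref{shear} in $U'$ to the pairs $L_m\subset L_{m-1},\ \dots,\ L_1\subset L_0$ in turn. Choose the errors on $E$ so small that their sum is less than $\eps$ and the image of $E$ stays in $\Int K$. The last disc has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{push}]
Apply Lemma \ref{chain} to $K\subset L$, to the neighbourhood $\C^2\setminus f(\bd D)$, and to the family of open subsets of $U$ on which $\pi$ is injective. Then apply Lemma \ref{sheets} to the pairs $L_m\subset L_{m-1},\ \dots,\ L_1\subset L_0$ in turn, with errors chosen as above.
\end{proof}

The chain in the last proof is fixed before the disc is changed. Only its refinements in Lemma \ref{sheets} depend on the intermediate discs, so the construction ends after finitely many steps. Theorems \ref{main} and \ref{refined} are proved.

\section{Proof of the corollaries and of Theorem \ref{example}}

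\begin{proof}[Proof of Corollary \ref{genus}]
Let $p_1,\dots,p_k\in\tilde G$ have distinct projections. By Theorem J there are $G_0$-discs $d_j$ with $\tilde d_j(0)=p_j$. Take $e$ from Theorem \ref{refined}(b). Centered at $t_j$, it is equivalent to $d_j$, so $\tilde e(t_j)=p_j$. The map $\mathcal P\circ\tilde e=e$ is injective, which proves the second assertion. The first follows by applying the second to the domain $i(G)$ in the Stein surface $\tilde G$, whose envelope is $\tilde G$ with the identity as projection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{branch}]
By Theorem \ref{main} there is an embedded $G_0$-disc $e$ with $\tilde e(0)=p$. The local biholomorphism $\mathcal P$ is injective on the compact set $\tilde e(\overline\D)$, and hence on a neighbourhood of it. Its inverse there is a section $s:W\to\tilde G$. This section agrees with $i$ on $e(\bd\D)$, and therefore near $e(\bd\D)$. Compose the extension of $u$ to $\tilde G$ with $s$.
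\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $q(z,w)=(e^z,w)$ and $\tau(z,w)=(z+2\pi i,w)$. Besides $\mathfrak c\subset\mathfrak C$, consider $\mathfrak C'=2\overline\D\times[0,2]$ and its subset
\[
\mathfrak c'=(2\overline\D\times\{2\})\cup(\{|z|=2\}\times[0,2])\cup(\{\tfrac12\le|z|\le2\}\times\{0\}).
\]
The sets $\mathfrak c$ and $\mathfrak c'$ are disjoint topological discs in $\{|\im z|<\pi\}$. Their boundary circles bound the disjoint analytic discs $V=\{1\}\times\overline\D$ and $V'=\frac12\overline\D\times\{0\}$. The spheres $\mathfrak c\cup V$ and $\mathfrak c'\cup V'$ bound the three-dimensional cylinders $\mathfrak C$ and $\mathfrak C'$.

Join $\mathfrak c$ to $\tau(\mathfrak c')$ by a polygonal arc in general position. The union is a contractible semialgebraic compact set on which $q$ is injective. Let $\Omega$ be a contractible open neighbourhood of it on which $q$ is still injective, and put $G=q(\Omega)$.

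\smallskip
\noindent\emph{An invariant.}
The boundary of a $G$-disc $d$ in $\C^2$ is contractible in $G\subset\C^*\times\C$. By the argument principle, the first component of $d$ has no zeros. So $d=q\circ\hat d$ for a unique $\Omega$-disc $\hat d$. Choose a $2$-chain $b$ in $\Omega$ with the same boundary as $\hat d$. If $d$ is embedded, the loop $\tau^{-1}\circ\hat d|\bd\D$ misses the image of $\hat d$. It also misses $\Omega$. Let $\ell(d)$ be the linking number in $\C^2$ of this loop and the cycle $\hat d-b$. Since $H_2(\Omega)=0$, it does not depend on $b$, and it vanishes if the image of $d$ lies in $G$. Along a homotopy of embedded $G$-discs we can add the trace of the boundary to $b$. Hence $\ell$ is constant along such homotopies.

\smallskip
\noindent\emph{A disc with $\ell\ne0$.}
Let $Y=\overline\D\cup[1,2]\cup(3+\overline\D)$. Choose $g_1:Y\to\C^2$ with continuous non-vanishing derivative that maps the two discs by complex affine maps onto $V$ and $\tau(V')$, and maps the segment into $\Omega$. By general position we may assume that $q\circ g_1$ is injective.

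Each of $V$ and $\tau(V')$ can be deformed to a disc in $\Omega$ by sliding its boundary along $\mathfrak c$, respectively $\tau(\mathfrak c')$. Prolong the connecting arc by the traces of its endpoints. This gives a continuous family $g_t:Y\to\C^2$, holomorphic on $\Int Y$, with $g_t(\bd Y)\subset\Omega$ and $g_0(Y)\subset\Omega$. By Mergelyan's theorem and a partition of unity in $t$ we approximate it by a smooth family of polynomial maps. For $t=1$ we approximate the derivative and integrate, so that the approximation is in the $C^1$ sense. Adding $\zeta a$, with a small generic $a\in\C^2$, makes all these maps immersions. Restrict them to a closed Jordan neighbourhood of $Y$ that is close to $Y$, and compose with $q$. We obtain a homotopy from a disc in $G$ to an embedded disc $d$, which is therefore a $G_0$-disc.

If the approximations are close enough, $\ell(d)$ can be computed from $g_1$. Up to orientations, the cycle is the boundary of $\mathfrak C+\tau(\mathfrak C')$, and the loop is the cycle $\tau^{-1}(\bd V)+\bd V'$. The circle $\tau^{-1}(\bd V)$ misses both cylinders. The circle $\bd V'$ misses $\tau(\mathfrak C')$ and meets $\mathfrak C$ transversally in the single point $(\frac12,0)$. Hence $\ell(d)=\pm1$.
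\end{proof}

\end{document}
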